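\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Local finiteness of traffic in scale-invariant random spatial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a scale-invariant random spatial network in which every two points $x,y$ exchange traffic at rate $|x-y|^{-\beta}$. Aldous asked for a proof, possibly under regularity assumptions, that the resulting traffic on the major roads is locally finite for $2<\beta<4$. We show that no assumption is needed for $2<\beta\le3$, and that a finite $q$-th moment of the route length suffices for $2<\beta<4-2/(q+1)$. Neither upper bound can be improved. For the Poisson line network, we obtain the full range $2<\beta<4$ for every value of the speed exponent. The construction behind the counterexamples also separates weak from ordinary scale-invariant networks, and gives a network in which the routes from the origin to the unit disc have unbounded length.
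\end{abstract}
\maketitle

\section{Introduction and main results}

In a road network, the routes between many pairs of addresses share a few major roads, and it is natural to ask how much traffic these roads have to carry. Scale-invariant random spatial networks (SIRSNs), introduced by Aldous~\cite{aldous}, see also~\cite{ganesan}, are a continuum model for such networks. The traffic demands compatible with scaling are the power laws $|x-y|^{-\beta}\,dx\,dy$. Their total mass is infinite, so it is not clear that they put a finite load on any road. Aldous posed the problem of showing, ``perhaps under regularity assumptions'', that the traffic on the major roads is locally finite for $2<\beta<4$, see~\cite[Open Problem 31]{aldous}. Theorems~\ref{genThm}--\ref{sharpThm} solve this problem and determine which moments of the route length are needed.

The two standard examples are the binary hierarchy of~\cite{aldous} and the Poisson line network. The latter was constructed by Kendall~\cite{kendall} and shown to be a SIRSN by Kahn~\cite{kahn}; its geodesics are described in~\cite{bck}. Traffic has been analyzed in several discrete models, among them the complete graph with random lengths~\cite{bhamidi}, the Poissonian city~\cite{city} and navigations on point processes~\cite{hjkp}. For SIRSNs, we know of no earlier result beyond the scaling relation in~\cite[Section 8.3]{aldous}.

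\subsection{General networks}\label{genSec}
We write $B_r(x)$ for the closed disc of radius $r$ around $x$, put $B_r=B_r(o)$ and denote length by $\len$. A \emph{route} from $x$ to $y$ is a simple polygonal path of finite length whose vertices can accumulate only at $x$ and $y$. We consider random routes $\RR(x,y)=\RR(y,x)$, $x,y\in\R^2$, specified by consistent finite-dimensional distributions that depend measurably on the endpoints.

Independently of the routes, take a unit-rate Poisson process on $\R^2\times[0,\infty)$, let $\Xi(\lambda)$ be the set of locations of the points arriving by time $\lambda$, and put $\Xi=\bigcup_\lambda\Xi(\lambda)$. The set of \emph{major roads} at scale $r>0$ is
$$\EE(r)=\bigcup_{\xi,\xi'\in\Xi}\RR(\xi,\xi')\setminus\big(B_r(\xi)\cup B_r(\xi')\big).$$
Let $p(r)$ be its mean length per unit area, and let $\ell$ be the mean length per unit area of the union of the routes between the points of $\Xi(1)$.

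\begin{definition}[{\cite[Section 2.2]{aldous}}]
The routes form a \emph{SIRSN} if the following conditions hold.
\begin{enumerate}
\item[\bf(S1)] Two routes that meet at two points coincide between these points.
\item[\bf(S2)] The law of the routes is invariant under translations, rotations and dilations.
\item[\bf(S3)] The length $D=\len\RR(o,e_1)$ satisfies $1<\E D<\infty$.
\item[\bf(S4)] $p(1)<\infty$.
\end{enumerate}
They form a \emph{weak SIRSN} if {\bf(S4)} is replaced by $\ell<\infty$.
\end{definition}
It is shown in~\cite{aldous} that $p(r)=p(1)/r$ and that {\bf(S4)} implies $\ell<\infty$.

The \emph{traffic} on a set $A$ is
\begin{equation}\label{psiEq}
\psi_\beta(A)=\iint|x-y|^{-\beta}\len(\RR(x,y)\cap A)\,dx\,dy.
\end{equation}
The axioms do not provide a jointly measurable version of the routes, so we give a meaning to this integral by sampling. Let $\mathcal G_\lambda$ be the $\sigma$-field generated by the sets $\Xi(\lambda')$, $\lambda'\ge\lambda$, and the routes between their points. If the routes are built from a random environment, we include it in $\mathcal G_\lambda$. Put $\II=\bigcap_\lambda\mathcal G_\lambda$. For a measurable function $F\ge0$ of $\xi$, $\xi'$, $\RR(\xi,\xi')$, the sets $\EE(r)$ and the environment, define
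$$\langle F\rangle=\E\Big[\sum_{\xi\ne\xi'\in\Xi(1)}F(\xi,\xi')\,\Big|\,\II\Big].$$
Given $\mathcal G_\lambda$, $\lambda\ge1$, the set $\Xi(1)$ is an independent thinning of $\Xi(\lambda)$. Hence, if $F$ is bounded and vanishes for $(\xi,\xi')$ outside a bounded set, the Riemann sums $\lambda^{-2}\sum_{\xi\ne\xi'\in\Xi(\lambda)}F$ form a reverse martingale converging to $\langle F\rangle$. By the law of large numbers and monotone convergence,
\begin{equation}\label{intEq}
\langle F\rangle=\iint F(x,y)\,dx\,dy
\end{equation}
whenever $F$ is a jointly measurable function of the two points and the environment. We therefore put $\psi_\beta(A)=\langle|\xi-\xi'|^{-\beta}\len(\RR(\xi,\xi')\cap A)\rangle$, which gives~\eqref{psiEq} for jointly measurable routes. We say that $\psi_\beta$ is \emph{locally finite on the major roads} if $\psi_\beta(\EE(r)\cap B_n)<\infty$ almost surely for all $r,n>0$.

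Our first result involves the exponent
$$\beta_q=4-\frac2{q+1},\qquad q\ge1.$$

\begin{theorem}\label{genThm}
Consider an arbitrary SIRSN.
\begin{enumerate}
\item If $2<\beta\le3$, then $\psi_\beta$ is locally finite on the major roads.
\item If $\E D^q<\infty$ for some $q>1$, then the same holds for $2<\beta<\beta_q$.
\end{enumerate}
In particular, it holds for all $2<\beta<4$ if $D$ has moments of all orders.
\end{theorem}

The last statement covers the binary hierarchy, where $D$ is bounded~\cite[Section 3]{aldous}. Let us explain the exponents. A trip that uses a given piece of road has an endpoint within a bounded distance of it, so long trips contribute a finite amount as soon as $\beta>2$. For trips between points at distance $\e$, routes of length $O(\e)$ start in a tube of width $O(\e)$ around the road and contribute $O(\e^{4-\beta})$. The loss $2/(q+1)$ comes from detours, which may be concentrated next to the major roads.

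\subsection{Poisson line networks}\label{lineSec}
Let $\gamma>2$ and $\alpha=\gamma-1$. Let $\Pi$ be the isometry-invariant Poisson process of lines marked with speeds for which the mean number of lines of speed greater than $v$ meeting $B_r$ is $\pi rv^{-\alpha}$. Let $T(x,y)$ be the minimal time needed to travel from $x$ to $y$ while respecting these speed limits, the speed limit off the lines being zero. The route $\RR(x,y)$ is the minimizing path. We use the following known facts.
\begin{enumerate}
\item[\bf(P1)] For fixed endpoints the minimizing path is almost surely unique, and these paths satisfy {\bf(S1)}--{\bf(S4)}, see~\cite{kendall,kahn}.
\item[\bf(P2)] $T(x,y)$ has the law of $|x-y|^{1-1/\alpha}T(o,e_1)$, and $T(o,e_1)$ has moments of all orders~\cite[Theorem 3.1]{kahn}.
\item[\bf(P3)] Geodesics do not pause en route~\cite{bck}: almost surely, every closed subarc of a route that avoids the endpoints of the route is covered by the lines of speed at least $V$, for some $V>0$ depending on the subarc.
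\end{enumerate}
For this model, we need no information on the higher moments of $D$.

\begin{theorem}\label{lineThm}
In the Poisson line network with any $\gamma>2$, the traffic $\psi_\beta$ is locally finite on the major roads for all $2<\beta<4$.
\end{theorem}

\subsection{Optimality of the exponents and further counterexamples}
The upper bounds on $\beta$ in Theorem~\ref{genThm} are best possible, including the behavior at the endpoints. In particular, without any regularity assumption, the statement in Aldous' problem fails for every $\beta>3$.

\begin{theorem}\label{sharpThm}
For every $q\ge1$ there is a SIRSN with $\E D^q<\infty$ and the following property. If $\beta>3$ and $\beta\ge\beta_q$, then almost surely $\psi_\beta(\EE(1)\cap B_n)=\infty$ for all large $n$.
\end{theorem}

The construction settles two further points about the axioms. First, to our knowledge no weak SIRSN violating {\bf(S4)} was known. Second, let $U_1,U_2,\dots$ be independent uniform points of $B_1$, independent of the routes. Aldous~\cite[Section 8]{aldous} asks which extra assumptions, if any, are needed for $\sup_i\len\RR(o,U_i)$ to have finite mean. We show that some assumption is needed even for almost sure finiteness.

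\begin{theorem}\label{axThm}
\begin{enumerate}
\item There is a weak SIRSN that is not a SIRSN.
\item There is a SIRSN with $\E D^q<\infty$ for all $q<2$ in which $\sup_i\len\RR(o,U_i)=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\subsection{A conjecture for the critical exponent}
We do not treat $\beta=4$ in the Poisson line network. There, we expect a positive fraction of the short trips next to a fast line to use that line, at every scale. All scales would then contribute equally at $\beta=4$, and we conjecture that the traffic due to pairs at distance at least $\e$ diverges like $\log(1/\e)$.

\section{Proofs of Theorems~\ref{genThm} and~\ref{lineThm}}
Throughout this section we fix $r,n>0$ and put $H=\EE(r)\cap B_n$. By {\bf(S4)}, $\len H<\infty$ almost surely. The sets $\EE(\cdot)$ are determined by every $\mathcal G_\lambda$, so random variables defined in terms of them can be taken out of $\langle\cdot\rangle$. Constants $c,C\in(0,\infty)$ may change from line to line.

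\subsection{Proof of Theorem~\ref{genThm}}
We begin with the local structure of the major roads. The argument for part (ii) is that of~\cite[Lemma 1]{aldous}.

\begin{lemma}\label{structLem}
Almost surely,
\begin{enumerate}
\item $\EE(R)\cap B_n=\emptyset$ for all large $R$,
\item $H$ is covered by finitely many closed subarcs of routes, each avoiding the endpoints of its route.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $z\in\EE(R)$ lies on a route whose endpoints are outside $B_R(z)$. The part of this route in $B_{R/2}(z)$ is contained in $\EE(R/2)$. Thus, for $R\ge2$,
$$\P(\EE(R)\cap B_n\ne\emptyset)\le\P\big(\len(\EE(R/2)\cap B_{n+1})\ge1\big)\le2\pi(n+1)^2p(1)/R.$$
As $\EE(R)$ decreases in $R$, this proves (i).

For (ii), it suffices to cover $\EE(r)\cap B_{r/8}(x)$ for fixed $x$. Since $\EE(r/2)$ has locally finite length, the co-area inequality gives a radius $t\in(r/8,r/4)$ for which $\EE(r/2)\cap\partial B_t(x)$ is finite. Given $z\in\EE(r)\cap B_{r/8}(x)$, follow a route as above from $z$ in both directions until it hits $\partial B_t(x)$. Both ends of the resulting arc lie in this finite set, and by {\bf(S1)} they determine the arc.
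\end{proof}

For $\e\in\{1,\frac12,\frac14,\dots\}$ and $m\ge n$, put
$$J_{\e,m}=\big\langle\one\{\xi\in B_m,\,|\xi-\xi'|\le\e\}\len(\RR(\xi,\xi')\cap H)\big\rangle.$$

\begin{lemma}\label{farLem}
Let $\beta>2$. The pairs at distance greater than $1$ make an almost surely finite contribution to $\psi_\beta(H)$. If $\sum_\e\e^{-\beta}J_{\e,m}<\infty$ almost surely for every $m$, then $\psi_\beta(H)<\infty$ almost surely.
\end{lemma}
\begin{proof}
By Lemma~\ref{structLem} we may work on the event $\{\EE(R)\cap B_n=\emptyset\}\in\II$ for a fixed $R$. On this event, every route between points of $\Xi$ that meets $B_n$ has an endpoint in $B_{n+R}$. By~\eqref{intEq}, the pairs at distance greater than $1$ contribute at most
$$2\len(H)\area(B_{n+R})\int_{|z|>1}|z|^{-\beta}dz<\infty.$$
The other pairs contribute at most $2^\beta\sum_\e\e^{-\beta}J_{\e,n+R+1}$.
\end{proof}

In part (ii) below, we bound the traffic through a set by the mass of the sources in a thin tube and treat the remaining routes by a moment estimate. A decomposition of this kind is used for discrete navigations in~\cite{hjkp}.

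\begin{proof}[Proof of Theorem~\ref{genThm}]
\textbf{Part (i): }For pairs at distance at most $1$, the weight $|\xi-\xi'|^{-\beta}$ increases with $\beta$. By Lemma~\ref{farLem}, it therefore suffices to consider $\beta=3$. By Lemma~\ref{structLem}, we may also replace $H$ by $A_{r,R}\cap B_n$, where $A_{r,R}=\EE(r)\setminus\EE(R)$ and $R>r$ is fixed. Write $\E^{x,y}$ for expectation when $x$ and $y$ are added to $\Xi$. A dilation changes the sampling process only by a linear change of time, which does not affect the sets $\EE(\cdot)$. Hence the Mecke formula~\cite[Theorem 4.4]{lp} and {\bf(S2)} give
\begin{align*}
\E\psi_3(A_{r,R}\cap B_n)&=\area(B_n)\int_{\R^2}|z|^{-3}\,\E^{o,z}\len(\RR(o,z)\cap A_{r,R})\,dz\\
&=2\pi\area(B_n)\int_0^\infty\E^{o,e_1}\len(\RR(o,e_1)\cap A_{r/t,R/t})\,\frac{dt}t.
\end{align*}
If a point belongs to $A_{r/t,R/t}$ and to $A_{r/t',R/t'}$, then $r/t<R/t'$. So the set of $t$ for which it belongs to $A_{r/t,R/t}$ has $dt/t$-measure at most $\log(R/r)$. By Fubini's theorem, the last line is at most $2\pi\area(B_n)\log(R/r)\,\E D<\infty$.

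\medskip
\textbf{Part (ii): }Put $s=\e^{q/(q+1)}$, and let $N_s$ be the union of the squares of the lattice $s\Z^2$ that are within distance $s$ of $H$. This set is $\II$-measurable and takes finitely many values. By Lemma~\ref{structLem}(ii), $\area(N_s)\le C_Hs$ for a finite random constant $C_H$ independent of $\e$. A route of length at most $s$ that meets $H$ starts in $N_s$. By~\eqref{intEq}, such routes contribute to $J_{\e,m}$ at most
$$s\cdot\pi\e^2\cdot C_Hs=\pi C_H\e^{\beta_q}.$$
The contribution of the longer routes has expectation at most
$$\area(B_m)\,\pi\e^2\,\E[\e D\one\{\e D>s\}]\le C\e^{2+q}s^{1-q}\,\E D^q=C\e^{\beta_q}\,\E D^q.$$
After multiplication by $\e^{-\beta}$, both bounds are summable, and Lemma~\ref{farLem} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{lineThm}}
The point is that a single fast line does not produce a detour. A long route between nearby points needs two fast lines at every intermediate scale, and the major road can account for only one of them. We state this in two lemmas, deduce the theorem, and then prove the lemmas.

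\begin{lemma}\label{twoLem}
Let $\rho,\tau>0$. If $|x-y|\le\rho$, $T(x,y)\le\tau$ and $\len\RR(x,y)>3\rho$, then at least two lines of speed greater than $\rho/\tau$ meet $B_{3\rho}(x)$.
\end{lemma}

Given $\rho_0>0$, put $\rho_i=2^i\rho_0$ and $\tau=\rho_0^{1-1/\alpha}$. For fixed $x$, say that a line \emph{covers} the index $i\ge0$ if it meets $B_{3\rho_i}(x)$ and has speed greater than $\rho_i/\tau$. For $0\le j\le k$, let $G_{j,k}(x)$ be the set of line configurations in which every $i<j$ is covered at least twice and every $i<k$ at least once.

\begin{lemma}\label{coverLem}
We have $\P(\Pi\in G_{j,k}(x))\le C2^{-j-k}$, where $C$ depends only on $\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lineThm}]
We check the condition of Lemma~\ref{farLem}. Let $\Pi_V$ be the set of lines of speed at least $V$ that meet $B_n$; its cardinality has finite mean. By Lemma~\ref{structLem}(ii) and {\bf(P3)}, we may work on the event that $H$ is covered by $\Pi_V$, for a fixed $V>0$. Choose $\eta\in(0,1)$ with $\beta<4-2\eta$ and put $\rho_0=\e^{1-\eta}$.

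By {\bf(P2)}, $\sup_{|x-y|\le\e}\P(T(x,y)>\tau)$ decays faster than every power of $\e$. Since $\len H<\infty$, the pairs with $T(x,y)>\tau$ make an almost surely finite contribution to $\sum_\e\e^{-\beta}J_{\e,m}$.

Now let $x\in B_m$, $|x-y|\le\e$ and $T(x,y)\le\tau$, and suppose that $\RR(x,y)$ meets $L\cap B_n$, where $L\in\Pi_V$. Both $\dist(x,L)$ and $\len(\RR(x,y)\cap L\cap B_n)$ are at most $t=\min\{\len\RR(x,y),2m\}$. Let $j,k\ge0$ be minimal with $\dist(x,L)\le3\rho_j$ and $t\le3\rho_k$. Then $j\le k\le k_\e$ for a deterministic $k_\e\le C\log(2/\e)$. By Lemma~\ref{twoLem}, every $i<k$ is covered twice, while $L$ covers no $i<j$. Therefore
$$\len(\RR(x,y)\cap L\cap B_n)\le\sum_{0\le j\le k\le k_\e}3\rho_k\one\{\dist(x,L)\le3\rho_j\}\one\{\Pi\setminus\{L\}\in G_{j,k}(x)\}.$$
We sum over $L\in\Pi_V$ and integrate over $x$ and $y$. The points of $B_m$ within distance $3\rho_j$ of $L$ have area at most $12m\rho_j$. By the Mecke formula and Lemma~\ref{coverLem}, the result has expectation at most
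$$C\e^2\sum_{0\le j\le k\le k_\e}\rho_j\rho_k2^{-j-k}\le C\e^{4-2\eta}\log^2(2/\e).$$
This remains summable after multiplication by $\e^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{twoLem}]
Call a line fast if its speed exceeds $\rho/\tau$. The part of the route off the fast lines has length at most $\rho$. Let $z$ and $z'$ be the first and last points of the route on a fast line. Then $|x-z|\le\rho$, $|x-z'|\le2\rho$ and $|z-z'|\le2\rho$, and the part of the route between $z$ and $z'$ has length greater than $2\rho$. Suppose that only one fast line meets $B_{3\rho}(x)$, and let $v$ be its speed. This line contains $z$ and $z'$. The piece of the route of length $2\rho$ starting at $z$ stays in $B_{3\rho}(x)$, where no speed exceeds $v$. So the route takes time greater than $2\rho/v$ from $z$ to $z'$. The segment $[z,z']$ is faster, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{coverLem}]
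The indices covered by a line form a finite interval. Since $\tau^\alpha=\rho_0^{\alpha-1}$, the mean number of lines covering all of $a,\dots,e$ is $3\pi2^{a-\alpha e}$. A \emph{$k$-chain} is a partition of $\{0,\dots,k-1\}$ into intervals $\{a_l,\dots,e_l\}$, together with distinct lines covering these intervals. The only $0$-chain is the empty one. A partition is determined by the set of its right ends, and $\sum_l(e_l-a_l+1)=k$. Thus, the mean number of $k$-chains is
$$\sum_{\text{partitions}}\prod_l3\pi2^{a_l-\alpha e_l}=2^{-k}\sum_{\text{partitions}}\prod_l6\pi2^{-(\alpha-1)e_l}\le2^{-k}\prod_{e\ge0}\big(1+6\pi2^{-(\alpha-1)e}\big).$$
The product converges because $\alpha>1$. By the multivariate Mecke formula, it now suffices to show that every configuration in $G_{j,k}(x)$ contains a $j$-chain and a $k$-chain with no line in common.

We grow two sequences of lines. The \emph{reach} of a sequence is the first index that it does not cover; initially both reaches are $0$. As long as the smaller reach $i$ is less than $j$, append an unused line covering $i$ to a sequence of reach $i$. Such a line exists. Indeed, no line of that sequence covers $i$, and in the other sequence only the last line can do so, because that line was appended when the reach of the other sequence was at most $i$. Once both reaches are at least $j$, extend a sequence of larger reach in the same way until its reach is at least $k$. Here, every line covering the current reach is unused. Truncating the two sequences gives the chains.
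\end{proof}

\section{Proofs of Theorems~\ref{sharpThm} and~\ref{axThm}}
All three examples are built from nested squares. Each square carries a finite road system, and the roads of a square are treated as infinitely faster than those of smaller squares. Most squares carry the same standard system, while rare ones carry a system designed for the example. We first describe the construction and state four lemmas about it. Then we derive the theorems. The lemmas are proved in Section~\ref{lemSec}.

\subsection{Hierarchical networks}
Put $b=45$. A \emph{pattern} is a partition of $[0,1]^2$ into finitely many smaller $b$-adic squares, called \emph{cells}, with weights as follows. The \emph{mesh} $w$ is the smallest side length of a cell. The \emph{skeleton} $\Sigma$ is the union of the cell boundaries with $\partial[0,1]^2$ removed. It consists of edges of the lattice $w\Z^2$. Each of these edges has a weight at least $1$, and the weights are linearly independent over $\mathbb Q$. In the examples we give nominal weights, and obtain independence by multiplying them by suitable factors in $[1,1+w/100]$.

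The \emph{cost} of a path is the integral of the weight along it. We regard $\Sigma$ as a connected metric graph by collapsing $\partial[0,1]^2$ to one vertex $\partial$. Between two $b$-adic points of $\Sigma\cup\{\partial\}$, the cheapest path is unique. Indeed, by linear independence, two cheapest paths have the same length on every edge. These lengths determine a simple path with given endpoints, because $b$ is odd and so no endpoint is the midpoint of an edge. The cheapest path from a point to $\partial$ is called its \emph{exit path}; it ends at a definite point of $\partial[0,1]^2$. We write $W$ for the largest weight, $Z$ for the union of the edges of weight greater than $3$, and $\Lambda$ for the supremum of the lengths of the cheapest paths.

The \emph{standard pattern} has $b^2$ equal cells. The nominal weight is $1$ on the boundary of the central cell and on the vertical segment joining its lower left corner to the bottom side, and $2$ elsewhere. Thus $Z=\emptyset$. All exit paths from the boundary of the central cell end at the foot of this segment. Indeed, going there costs less than $25w$, whereas avoiding the segment costs at least $44w$. Moreover, from a point of the segment at distance $t$ from the foot, every path to another boundary point costs at least $t+w$.

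\medskip
Next, let $\omega_i$, $i\in\Z$, be independent and uniform on $\{0,\dots,b-1\}^2$. The \emph{grid squares of level $k$} are the squares of the lattice $b^k\Z^2+\sum_{i<k}b^i\omega_i$. Almost surely, every bounded set lies in the interior of a grid square. We write $s(Q)$ for the side length of $Q$. Some of the grid squares receive a label $j\ge1$, in such a way that the law of the labeled grid is invariant under translations and under multiplication by $b$. Let $f_j$ be the probability that the square of level $0$ containing $o$ has label $j$. To each label we associate a pattern with data $w_j,\Sigma_j,W_j,Z_j,\Lambda_j$. The mesh of a square $Q$ with label $j$ is $w_js(Q)$.

A grid square $Q$ is \emph{blocked} if it is strictly contained in a labeled square of mesh less than $b^3s(Q)$. Labeled squares that are not blocked are \emph{special}, and they carry a scaled copy of their pattern. A grid square is a \emph{tile} if it lies in a cell of every special square that strictly contains it. In particular, special squares are tiles. The other tiles are \emph{standard} and carry the standard pattern. For a tile $Q$, we write $w(Q),\Sigma(Q),Z(Q)$ for the scaled mesh and sets, and $W(Q),\Lambda(Q)$ for the unscaled constants of its pattern.

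It follows from the definitions that the cells of a tile are the maximal tiles strictly contained in it, that every tile is a cell of a larger tile, and that
\begin{equation}\label{sepEq}
w(Q')\ge b^3s(Q)\qquad\text{for special tiles }Q\subsetneq Q'.
\end{equation}
We always assume that
\begin{equation}\label{rareEq}
\sum_jf_j\big(3+\log_b(1/w_j)\big)\le\tfrac12.
\end{equation}
By a union bound, the square of a given level containing $o$ is then blocked with probability at most $1/2$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{meshEq}
\text{the labeled squares containing any given grid square have meshes bounded away from }0.
\end{equation}

\medskip
The skeletons of different tiles are disjoint, and the boundary of a tile is covered by the skeletons of the tiles strictly containing it. A \emph{node} is a corner $a$ of a grid square that lies in the skeleton of some tile, denoted by $Q(a)$. We join two nodes $a,a'$ by moving them until they coincide. Suppose that $Q=Q(a)$ is not larger than $Q(a')$. A \emph{move in $Q$} is defined as follows.
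\begin{itemize}
\item If $Q(a')\ne Q$, in which case $a'$ is not in the interior of $Q$, move $a$ along its exit path.
\item If $Q(a')=Q$, take the cheapest path from $a$ to $a'$. If it avoids $\partial$, move $a$ along it to $a'$. Otherwise it consists of the two exit paths, and both points are moved along them.
\end{itemize}
Let $\RR(a,a')$ be the path traced out by the successive moves. A move of the first kind also makes sense for an arbitrary point $a'$ outside the interior of $Q$, and we allow this in the next two lemmas.

\begin{lemma}\label{moveLem}
Consider a move in $Q$ of total length $l$, and let $d=|a-a'|_1$ before the move.
\begin{enumerate}
\item We have $l\le\min\{2W(Q)d,\Lambda(Q)s(Q)\}$. If $\dist(a,Z(Q))>2d$, then $l\le6d$.
\item If $d<w(Q)/2$, then the move decreases $|a-a'|_1$ by $l$.
\end{enumerate}
\end{lemma}

We call a move \emph{exceptional} if $d\ge w(Q)/2$ and $\dist(a,Z(Q))\le2d$. This can happen only in a special tile.

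\begin{lemma}\label{chainLem}
Let $Q_1,Q_2,\dots$ be a finite or infinite sequence of tiles, each a cell of the next. Let $a\in\Sigma(Q_1)\cup\partial Q_1$. Assume that $a'$ either belongs to the same set, or is a fixed point within $\ell^1$-distance $s(Q_1)$ of $Q_1$ that lies outside all $Q_i$. Perform the moves in $Q_1,Q_2,\dots$, skipping a tile if neither point lies in its skeleton. Let $d_1$ be the initial $\ell^1$-distance and $Q_m$ the first special tile, if there is one.
\begin{enumerate}
\item Before the move in $Q_m$, or throughout if there is no special tile, the distance after each move is at most $49d_1$ and the moves have total length at most $Cd_1$.
\item All the moves together have length at most $C(d_1+l^*)$, where $l^*$ is the length of the move in $Q_m$ if that move is exceptional, and $l^*=0$ otherwise.
\item After $Q_m$ has been dealt with, the distance after each move is at most $21s(Q_m)$.
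\end{enumerate}
Here, $C$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{compLem}
For any two nodes, the procedure stops after finitely many moves. The paths $\RR(a,a')$ are simple and satisfy \emph{\bf(S1)}.
\end{lemma}

Call $x\in\R^2$ \emph{regular} if it lies on no grid line, lies in the central cell of arbitrarily small standard tiles, and satisfies $\sum\Lambda(Q)s(Q)<\infty$, where the sum is over the tiles $Q\ni x$ with $s(Q)\le1$. Take a standard tile whose central cell contains $x$, start at its foot, and follow the exit paths in the successive larger tiles. This path passes through the foot of every larger standard tile whose central cell contains $x$. Hence, the paths obtained in this way extend each other. Their union is a path $\Gamma(x)$ issuing from $x$, and it reaches the boundary of each tile $Q\ni x$ after finite length, at a node $e_Q(x)$.

For regular $x\ne y$, let $Q_x\ni x$ and $Q_y\ni y$ be the cells of the smallest tile containing both points. We define $\RR(x,y)$ to consist of $\Gamma(x)$ up to $e_{Q_x}(x)$, the path $\RR(e_{Q_x}(x),e_{Q_y}(y))$, and $\Gamma(y)$ from $e_{Q_y}(y)$ back to $y$. Note that
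\begin{equation}\label{useEq}
\RR(x,y)\text{ meets }\Sigma(Q)\text{ only if }x\in Q\text{ or }y\in Q.
\end{equation}

\begin{lemma}\label{lenLem}
There are absolute constants $C,K$ such that for regular $x,y$ and $u=|x-y|_1$,
$$\len\RR(x,y)\le C\big(u+X(x)+Y(x)+X(y)+Y(y)\big).$$
Here, $X(x)$ is the sum of $\Lambda(Q)s(Q)$ over the special tiles $Q\ni x$ with $s(Q)\le u$, and $Y(x)$ is the sum of $\min\{W(Q)u,\Lambda(Q)s(Q)\}$ over the special tiles $Q\ni x$ with $s(Q)>u$, $w(Q)\le Ku$ and $\dist(x,Z(Q))\le Ku$.
\end{lemma}

Finally, as for the binary hierarchy in~\cite{aldous}, we apply an independent uniform rotation and an independent dilation by $b^U$, where $U$ is uniform on $[0,1]$. Let $\theta_j(i)$ be the fraction of the $b$-adic subsquares of $[0,1]^2$ of side $b^{-i}$ that meet $Z_j$, and put
$$\kappa_j(q)=\Lambda_j^q+\sum_{i=0}^{\log_b(1/w_j)}\min\{W_j,\Lambda_jb^i\}^q\,\theta_j(i).$$

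\begin{proposition}\label{netProp}
Let $q\ge1$. If $\sum_jf_j\kappa_j(q)<\infty$, then the routes satisfy \emph{\bf(S1)}--\emph{\bf(S3)} and $\E D^q<\infty$. If also $\sum_jf_j\len\Sigma_j<\infty$, then they form a SIRSN.
\end{proposition}
\begin{proof}
Here and in the examples, we compute before the final rotation and dilation, which change lengths by a bounded factor. Fix $x$. By translation invariance, given the labeled grid as seen from a corner of the level-$k$ square containing $x$, the point $x$ is uniform in that square. By~\eqref{sepEq}, the cells of a special tile are standard. So there are infinitely many small standard tiles containing $x$, and in each of them $x$ falls into the central cell with conditional probability $b^{-2}$. As $\sum_jf_j\Lambda_j<\infty$, it follows that $x$ is almost surely regular.

Every closed subarc of $\RR(x,y)$ avoiding $x$ and $y$ is contained in $\RR(e_Q(x),e_{Q'}(y))$ for small tiles $Q\ni x$, $Q'\ni y$. Moreover, all routes from $x$ start along $\Gamma(x)$, and no other route contains $x$. Thus, by Lemma~\ref{compLem}, we have defined routes satisfying {\bf(S1)}. They are measurable functions of the endpoints and the labeled grid, and they commute with translations and with multiplication by $b$. This gives {\bf(S2)}.

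By Minkowski's inequality, summing over the levels, $\E X(x)^q\le Cu^q\sum_jf_j\Lambda_j^q$. By~\eqref{sepEq}, all tiles counted in $Y(x)$ except the largest have side length in $(u,Ku]$, so their number is bounded. Consider the level whose side length $s$ satisfies $b^iu<s\le b^{i+1}u$. Its square containing $x$ can be counted with label $j$ only if $i\le\log_b(K/w_j)$. This has probability at most $Cf_j\theta_j(i')$, where $i'=\min\{i,\log_b(1/w_j)\}$, and the summand is then at most $Cu\min\{W_j,\Lambda_jb^{i'}\}$. Hence $\E Y(x)^q\le Cu^q\sum_jf_j\kappa_j(q)$, and Lemma~\ref{lenLem} gives $\E D^q<\infty$. We have $\E D>1$, since the routes are parallel to two randomly rotated axes.

By~\eqref{useEq}, the set $\EE(r)$ is covered by the skeletons of the tiles with side length at least $r/2$. The skeletons of level $k$ have mean length per unit area at most $b^{-k}(2b+\sum_jf_j\len\Sigma_j)$. Summing over $k$ yields {\bf(S4)}.
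\end{proof}

\subsection{Proof of Theorem~\ref{sharpThm}}
We line the major roads with tiles in which neighboring points can reach each other only by way of the major road.

\begin{proof}[Proof of Theorem~\ref{sharpThm}]
\textbf{The patterns. }Let $M\ge b$ be a power of $b$. Take $M^2$ equal cells, and let $(i,k)$ denote the cell in column $i$ and row $k$, counted from the lower left. The \emph{left comb} consists of the cells $(2,k)$ with $k<M$, and the cells $(i,k)$ with $2\le i\le M-3$, $k<M$ and $k\equiv0\pmod4$. The \emph{right comb} consists of the cells $(M-1,k)$ with $k<M$, and the cells $(i,k)$ with $4\le i\le M-1$, $k<M$ and $k\equiv2\pmod 4$. The combs are disjoint as closed sets. They touch $\partial[0,1]^2$ only on the bottom side, within distance $2/M$ of its left and right end, respectively. The edges of comb cells get nominal weight $1$, and all other edges get weight $100M$.

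From an edge of a comb, the bottom side can be reached at cost at most $3$, while an edge outside the combs costs at least $100$. Therefore, the cheapest path from a point on the left comb to a point on the right comb consists of two exit paths, which end on the bottom side at distance at least $1/2$ from each other. Every point of the skeleton is within a bounded number of edges of a comb, so $\Lambda\le C$. Consequently, $\kappa(q)\le CM^q$. Also, $\len\Sigma\le2M$.

\medskip
\textbf{The labels. }Let $\nu(Q)$ be the largest $\nu\ge0$ such that the bottom side of $Q$ is contained in the bottom side of the grid square $\nu$ levels above $Q$. For $j\ge j_0$, give $Q$ the label $j$ if $\nu(Q)=4^j$, so that $f_j\le b^{-4^j}$. We use the above pattern with the largest power $M_j$ of $b$ satisfying
$$M_j^q\le\frac{b^{4^j}}{j\log^2j}.$$
For large $j_0$, we have $b\le M_j\le b^{4^j}$ and~\eqref{rareEq} holds. Since $\sum_jf_jM_j^q<\infty$, Proposition~\ref{netProp} gives a SIRSN with $\E D^q<\infty$.

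\medskip
\textbf{The traffic. }Let $r>0$. A route between two points of $\Xi$ whose first coordinates differ by more than $2r$ contains a horizontal segment $\sigma\subset\EE(r)$. Shrinking $\sigma$, we may assume that it is the bottom side of a grid square and lies in the interior of an edge of the skeleton of a tile $Q_0$. Let $h$ be the highest level at which the line through $\sigma$ is a grid line, and put $s_j=b^{h-4^j}$. For large $j$, there are $\len(\sigma)/s_j$ grid squares of side $s_j$ standing on $\sigma$, and they all have label $j$.

For large $j$, these squares are special. Indeed, a larger labeled square of level at most $h$ containing one of them has a label $i<j$, and its mesh is $s_i/M_i\ge b^{h-2\cdot4^{j-1}}\ge b^3s_j$. By~\eqref{meshEq}, the squares of level greater than $h$ block them for only finitely many $j$.

In such a square, let $x$ and $y$ be regular points of the cells $(i,k)$ and $(i,k+2)$, where $4\le i,k\le M_j-3$ and $k\equiv0\pmod4$. In the construction of $\RR(x,y)$, the move in this square brings both points to $\sigma$, at a distance between $s_j/2$ and $s_j$. Once $s_j<w(Q_0)/2$, the next move joins them along $\sigma$, by Lemma~\ref{moveLem}(ii). These pairs have measure at least $cM_j^2(s_j/M_j)^4$ per square, and they satisfy $s_j/M_j\le|x-y|\le4s_j/M_j$. In particular, different large values of $j$ give disjoint sets of pairs. By~\eqref{intEq},
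$$\psi_\beta(\sigma)\ge c\len(\sigma)\sum_{j\text{ large}}s_j^{4-\beta}M_j^{\beta-2}=c\len(\sigma)\sum_{j\text{ large}}(s_jM_j^q)^{2/(q+1)}\Big(\frac{M_j}{s_j}\Big)^{\beta-\beta_q}.$$
Since $s_jM_j^q\ge b^{h-q}/(j\log^2j)$, the series diverges if $\beta>\beta_q$, and also if $\beta=\beta_q$ and $q>1$. As $\beta_1=3$, this covers all the cases in the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{axThm}}
In both parts, the grid squares are labeled independently, and the label $j\ge1$ stands for a pattern with parameter $M=M_j=b^j$. Given the grid, a square is then blocked with probability at most $1/2$, independently of the labels at its own level.

\begin{proof}[Proof of Theorem~\ref{axThm}]
\textbf{Part (i): }Put $h=M^{-2}$. Cut the \emph{strip} $[0,1]\times[0,h]$ into cells of side $w=h/M$. For $1\le i\le2j$, cut $[0,1]\times[b^{-i},b^{-i+1}]$ into cells of side $b^{-i}$. Edges at height at least $h$ get nominal weight $1$. Below height $h$, the horizontal edges, which form $M-1$ \emph{lanes}, get weight $2$, and the vertical edges get weight $10/h$.

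The skeleton has length at most $2M$ below height $h$ and at most $Cj$ elsewhere. Further, $\Lambda_j\le C$, $W_j\le C/h$ and $\theta_j(i)\le C(h+b^{-i})$, so that $\kappa_j(1)\le Cj$. Take $f_j=c/M_j$, with $c$ so small that~\eqref{rareEq} holds. By Proposition~\ref{netProp}, conditions {\bf(S1)}--{\bf(S3)} hold.

A cheapest path between two points of height at least $h$, or from such a point to $\partial$, never goes below height $h$. Indeed, the line at height $h$ is cheaper than the lanes, and crossing the strip costs at least $10$. So a route uses the part of $\Sigma(Q)$ below that line only if one of its endpoints lies in the strip of $Q$. Together with~\eqref{useEq}, this gives
$$\ell\le C\sum_{s\in b^{\Z}}\frac1s\Big[\Big(1+\sum_jjf_j\Big)\min\{1,s^2\}+\sum_jf_jM_j\min\{1,s^2M_j^{-2}\}\Big]\le C+C\sum_jf_j<\infty.$$

Next, consider the $M/3$ cells of the strip that lie in the middle column and between the heights $h/3$ and $2h/3$. From the boundary of such a cell, a vertical side of the square can be reached at cost less than $2$, whereas reaching height $0$ or $h$ costs more than $3$. A change of lane costs at least $10/M$, which exceeds any gain from the perturbation of the weights. Hence the exit path follows one of the two lanes bounding the cell all the way to a vertical side.

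In a special tile $Q$ with label $j$, each of these cells contains a point of $\Xi$, and the route from that point to a distant point of $\Xi$ contains such an exit path. So at least $M_j/6$ lanes contain a piece of $\EE(s(Q)/4)$ of length $s(Q)/6$. A square is special with label $j$ with probability at least $f_j/2$. Considering a single level, sufficiently high in terms of $r$, we obtain $p(r)\ge c_r\sum_jf_jM_j=\infty$ for every $r>0$.

\medskip
\textbf{Part (ii): }Take $M^2$ equal cells and put $N=(M-1)/2$. For $0\le i\le N$, let \emph{ring $i$} be the boundary of the concentric square of side $(2i+1)/M$. For $i<N$, choose one edge joining ring $i$ to ring $i+1$, the \emph{gate}, on the left side if $i$ is even and on the right side if $i$ is odd. Rings and gates get nominal weight $1$. All other edges, which we call slow, get weight $100M$. Then $W_j,\Lambda_j,\len\Sigma_j\le CM$, and so $\kappa_j(q)\le CjM_j^q$. Take $f_j=cj^4M_j^{-2}$, with $c$ so small that~\eqref{rareEq} holds. By Proposition~\ref{netProp}, we obtain a SIRSN with $\E D^q<\infty$ for all $q<2$.

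An exit path from ring $0$ costs at most $2M$, so it uses at most $M/50$ slow edges. Hence, for at least $N/2-1-M/25\ge M/10$ indices $i\in[N/2,N-1]$, it uses no slow edge touching ring $i$. On each of these rings it passes between two gates on opposite sides, which takes length at least $1/2$. Thus,
\begin{equation}\label{mazeEq}
\len\RR(x,y)\ge M_js(Q)/20
\end{equation}
whenever $Q$ is special with label $j$, $x$ lies in its central cell and $y\notin Q$.

Let $s_j$ be the power of $b$ in $[j/M_j,bj/M_j)$. Condition on the grid and fix a grid square $Q_0\subset B_1\setminus\{o\}$. The mean number of squares in $Q_0$ with side $s_j$ and label $j$ tends to infinity, so one exists with probability tending to $1$. Therefore, for large $j$, with probability at least $1/3$ there is such a square that is not blocked by any square contained in $Q_0$. By Fatou's lemma, with probability at least $1/3$ this happens for infinitely many $j$. The latter events are independent for disjoint squares $Q_0$, so almost surely one of them occurs. By~\eqref{meshEq}, the corresponding $Q_0$ contains a special tile of side $s_j$ and label $j$ for infinitely many $j$. Its central cell contains some $U_i$, and~\eqref{mazeEq} gives $\len\RR(o,U_i)\ge j/20$.
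\end{proof}

\subsection{Proofs of Lemmas~\ref{moveLem}--\ref{lenLem}}\label{lemSec}

\begin{proof}[Proof of Lemma~\ref{moveLem}]
The bound $l\le\Lambda(Q)s(Q)$ holds by definition. Follow the segment $[a,a']$ until it reaches $a'$ or, for a move of the first kind, $\partial Q$. Replace each chord across a cell by the shorter boundary arc of that cell, which is at most twice as long. This gives a competing path from $a$ of length at most $2d$. Since length is at most cost, (i) follows.

For (ii), suppose first that $a'\in\Sigma(Q)$. If $a$ and $a'$ lie on one edge, then the segment $[a,a']$ is cheapest, since every other simple path between them covers the rest of that edge. Otherwise they lie on two edges with a common end $v$, and $|a-v|+|v-a'|=d$. Every path between them has to join each point to an end of its edge, and $v$ is the nearer end for both. So in either case $l=d$ and the points meet.

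If $a'$ is outside the interior of $Q$, then it lies on or beyond the line through some side of $Q$. The point $a$ is at distance less than $w(Q)/2$ from that side, so it lies on an edge perpendicular to it. Its exit path runs straight to that side and decreases $|a-a'|_1$ by its length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{chainLem}]
Let $s_i=s(Q_i)$, and let $d_i$ be the distance before $Q_i$ is dealt with. Afterwards, the moving points lie on $\partial Q_i$ or have met, so $d_{i+1}\le3s_i$. If $Q_i$ is standard, then $d_{i+1}\le7d_i$ by Lemma~\ref{moveLem}(i). Call $i$ \emph{straight} if $d_i<w(Q_i)/2$.

If $i\ge3$ and both $Q_{i-1}$ and $Q_i$ are standard, then
$$d_i\le21s_{i-2}<bs_{i-2}/2=w(Q_i)/2.$$
Hence, all indices $3\le i<m$ are straight, where $m=\infty$ if there is no special tile. By~\eqref{sepEq}, the tile $Q_{m+1}$ is standard, so $d_{m+2}\le21s_m$. For $i\ge m+2$ we have $w(Q_i)\ge bs_m$: for standard tiles because $w(Q_i)=s_{i-1}$, and for special tiles by~\eqref{sepEq}. By induction and Lemma~\ref{moveLem}(ii), all these indices are straight, and (iii) holds.

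So only the indices $1$, $2$, $m$ and $m+1$ can fail to be straight. Each of the corresponding moves has length at most $6d_i$, unless it is an exceptional move in $Q_m$. By Lemma~\ref{moveLem}(ii), a run of straight moves does not increase the distance, and its total length is at most the distance at its start. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compLem}]
Take a tile $Q_1$ containing both nodes in its interior. After finitely many moves, they have met or both lie in $\Sigma(Q_1)\cup\partial Q_1$. By Lemma~\ref{chainLem}, the remaining moves have finite total length. So the points never reach the boundary of a sufficiently large tile, and the procedure stops.

For a path $g$ contained in finitely many skeletons, let $c_k(g)$ be its cost in the skeletons of level $k$. We order the vectors $(c_k)_{k\in\Z}$ by comparing them at the smallest $k$ where they differ. We claim that $\RR(a,a')$ is the unique minimal path from $a$ to $a'$.

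Let $g$ be a path from $a$ to $a'$ that is no worse, and let $k$ be the level of the first move. Then $c_i(g)=0$ for $i<k$, so $g$ enters the interior of no cell of a tile of level $k$. If $Q(a)=Q(a')$, then $g$ induces a walk from $a$ to $a'$ in the collapsed skeleton of that tile. Otherwise, for each of the two nodes whose tile has level $k$, the path $g$ joins it to the boundary of its tile within the skeleton. In both cases $c_k(g)\ge c_k(\RR(a,a'))$, so equality holds. By uniqueness of cheapest paths, $g$ begins and ends with the moves of level $k$. Removing them, the claim follows by induction on the number of moves.

The order is compatible with addition. Hence $\RR(a,a')$ has no loops, and each of its subpaths is the unique minimal path between its own endpoints. This implies {\bf(S1)}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lenLem}]
Consider $\Gamma(x)$ up to $e_{Q_x}(x)$. Its exit paths in tiles of side at most $u$ have total length at most $Cu+X(x)$. To the remaining tiles $Q$ with $x\in Q\subset Q_x$, if any, we apply Lemma~\ref{chainLem} with $a'=y$ and $d_1\le3u$. If the move in $Q_m$ is exceptional, then by part (i) of that lemma $w(Q_m)\le Ku$ and $\dist(x,Z(Q_m))\le Ku$, for a suitable absolute constant $K$. By Lemma~\ref{moveLem}(i), it follows that $l^*\le CY(x)$. So this part of the route has length at most $C(u+X(x)+Y(x))$. The same argument applies to $y$.

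Let $u^*$ be the maximum of $u$ and the side lengths of the special tiles $Q$ with $x\in Q\subset Q_x$ or $y\in Q\subset Q_y$. By parts (i) and (iii) of Lemma~\ref{chainLem}, both $|e_{Q_x}(x)-y|_1$ and $|e_{Q_y}(y)-x|_1$ are at most $147u^*$. Thus
$$d_1=|e_{Q_x}(x)-e_{Q_y}(y)|_1\le300u^*.$$
For the middle part of the route, we apply Lemma~\ref{chainLem} to these two nodes and the tiles containing both $x$ and $y$. If $u^*=u$, then the argument of the first paragraph, with a larger $K$, bounds its length by $C(u+X(x)+Y(x))$. If $u^*>u$, then $Q_m$ strictly contains a special tile of side $u^*$. By~\eqref{sepEq},
$$w(Q_m)\ge b^3u^*>2\cdot49\cdot300u^*,$$
so the move in $Q_m$ is not exceptional and the middle part has length at most $Cd_1$. Since $d_1$ is at most $u$ plus the lengths of the two outer parts, the lemma follows.
\end{proof}

\end{document}
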